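\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\SF}{\mathfrak{SF}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Cy}{\mathcal C}
\newcommand{\U}{\mathcal U_K}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Gr}{Gr}

\title{A logarithm for unitaries and the classifying spaces of unbounded Fredholm operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Wahl's theorem that, in her topology, the selfadjoint unbounded Fredholm operators represent $K^1$ and the unbounded Fredholm operators represent $K^0$ on compact spaces. We write down a homotopy inverse of the map $F\mapsto -e^{\pi iF}$ and the two homotopies. The same formulas work in both degrees and for Hilbert $C^*$-modules.
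\end{abstract}

\section*{Introduction}

Norm continuous families of bounded Fredholm operators over a compact space are classified up to homotopy by $K^0$ \cite{a}\cite{ja}. Atiyah and Singer obtained the selfadjoint counterpart by showing that $F\mapsto -e^{\pi iF}$, applied to suitably normalized operators, is a homotopy equivalence onto the group of unitaries of the form $1+\text{compact}$ \cite{as}.

Wahl introduced a much weaker topology on unbounded Fredholm operators and proved that the resulting spaces $\SF(H)$ and $\F(H)$ still represent $K^1$ and $K^0$ \cite[Theorem 1.10]{w}. Her proof is a reduction to a theorem of Joachim on spaces of Kasparov cycles \cite[Theorem 3.4]{j}. That theorem carries the topological content and rests on work of Bunke--Joachim--Stolz \cite{bjs} and on $KK$-theory. Several related results have other proofs. For the gap topology Prokhorova replaced $KK$-theory by Kuiper's theorem and tom Dieck's theorem on local homotopy equivalences \cite{p}; see also \cite[Ch.~8]{dsw}. Atiyah and Segal treated a space of even cycles directly \cite[Prop.~3.1]{ase}. Explicit maps from the usual models of $K$-theory to Fredholm operators were given by Karoubi, using Jacobi matrices \cite{k}, and on the level of $KK$-classes by Bourne--Kellendonk--Rennie, using the Cayley transform \cite{bkr}.

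Here we prove Wahl's theorem, including the part taken from \cite{j}, by functional calculus alone. To invert the exponential map one needs a logarithm. There is no continuous logarithm on the circle, but there is one up to conjugation and stabilization: a loop $\ell$ of operators such that $\ell(-e^{\pi ia})$ is conjugate to the direct sum of the number $a\in[-1,1]$ and a fixed involution. We substitute a unitary into this loop. Both compositions with the exponential map are then deformed to a stabilization by switching off the conjugation. We use neither $KK$-theory, Bott periodicity, (quasi)fibrations and Kuiper's theorem, nor the theorems of Atiyah--J\"anich and Atiyah--Singer.

The first section passes from unbounded operators to cycles. Lemma \ref{reduce} is Wahl's reduction. The continuity criterion preceding it is implicit in \cite{w}, and Bourne--Carey--van den Dungen--Rennie characterize continuous families similarly in terms of Hilbert modules \cite[\S 6]{bcdr}. We include proofs of both statements.

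The second section contains the main step, Prop.~\ref{main}. The loop $\ell$ comes from the standard example of spectral flow, the twisted Dirac operator on the circle \cite{aps}; such operators with holonomy in the infinite unitary group occur in \cite{cm}. The shrinking of intervals in Lemma \ref{absorb} is due to Dixmier--Douady \cite{dd}, and Lemma \ref{finite} is a standard approximation argument, compare \cite{pa}. Our contribution is the observation that this loop yields an inverse together with both homotopies.

\section{Continuous families of Fredholm operators}

All Hilbert spaces are complex, separable and infinite-dimensional, and $B$ is a compact Hausdorff space. We write $B(H)$ and $K(H)$ for the bounded and the compact operators on $H$, with the norm topology, and $[B,Y]$ for the set of homotopy classes of maps $B\to Y$.

A continuous map from a topological space to $K(H)$ will be called a \emph{compact family}. If $K$ is a compact family and $T$ is a uniformly bounded, strongly continuous family, then
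\begin{equation}\label{ideal}
TK \text{ and } KT^* \text{ are compact families.}
\end{equation}
For $TK$ this follows by approximating $K$ near a given point by a fixed operator of finite rank, and $KT^*=(TK^*)^*$.

\begin{lem}\label{strong}
Let $(D(b))_{b\in B}$ be selfadjoint operators whose resolvents $(D(b)\pm i)^{-1}$ are strongly continuous in $b$. If $(t,x)\mapsto f_t(x)$ is bounded and continuous on $[0,1]\times\R$, then $f_t(D(b))$ is strongly continuous in $(t,b)$.
\end{lem}

\begin{proof}
Put $R=(D+i)^{-1}$. By the Stone--Weierstrass theorem $g(D)$ is strongly continuous for $g\in C_0(\R)$. Since $f_t(x)/(x+i)$ is a continuous path in $C_0(\R)$, the family $f_t(D)R$ is strongly continuous in $(t,b)$. Hence for $b_0\in B$ and $w\in H$
$$f_t(D(b))R(b_0)w=f_t(D(b))R(b)w+f_t(D(b))\bigl(R(b_0)-R(b)\bigr)w$$
is continuous at all points $(t_0,b_0)$. This suffices because $R(b_0)$ has dense range.
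\end{proof}

We recall the topology of \cite{w}. Fix a smooth even function $\phi$ with support $[-1,1]$ and $\phi'>0$ on $(-1,0)$, and put $\phi_n(x)=\phi(nx)$. The space $\SF_n(H)$ consists of the selfadjoint, possibly unbounded, operators $D$ for which $\phi_n(D)$ is compact. Its topology is the weakest one making $(D\pm i)^{-1}$ strongly continuous and $\phi_n(D)$ norm continuous. As $\phi_{n+1}$ is a continuous function of $\phi_n$, the inclusions $\SF_n(H)\to\SF_{n+1}(H)$ are continuous. The union of these spaces is the set of all selfadjoint Fredholm operators. With the inductive limit topology it is denoted by $\SF(H)$.

A \emph{grading} of $H$ is a selfadjoint unitary $\gamma$ with two infinite-dimensional eigenspaces. Let $\SF^\gamma(H)\subset\SF(H)$ be the subspace defined by $\gamma D\gamma=-D$. The space $\F(H)$ of closed densely defined Fredholm operators $T$ is topologized by the identification
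$$\F(H)=\SF^\gamma(H\oplus H)\ ,\qquad T\mapsto\begin{pmatrix}0&T^*\\ T&0\end{pmatrix},\qquad \gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

\begin{ddd}
A number $\delta\in(0,1]$ is {\rm admissible} for a family $D$ of selfadjoint operators if $f(D)$ is a compact family for every continuous function $f$ that vanishes for $|x|\ge\delta$.
\end{ddd}

Any smaller positive number is then admissible too. The next lemma takes care of the inductive limit.

\begin{lem}\label{adm}
Every continuous map $D:B\to\SF(H)$ has an admissible number.
\end{lem}

\begin{proof}
Applying $(D+i)^{-1}$ to an orthonormal basis gives a continuous injection $\SF(H)\to H^{\N}$. So $\SF(H)$ is Hausdorff and its compact subspaces are metrizable. Replacing $B$ by its image, we may assume that the map is the inclusion of such a subspace. By compactness it suffices to find an admissible number on a neighbourhood of each $D_0\in B$.

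The functions $\psi_n=\min(1,2\phi_n/\phi(0))$ equal $1$ near zero and decrease with $n$. Choose $k$ such that $K=\psi_k(D_0)$ is compact, and put
$$\rho_n(D)=\|(1-K)\psi_n(D)\|\ .$$
Then $\rho_n$ is continuous on $\SF_n(H)$, $\rho_{n+1}\le\rho_n$, and $\rho_n(D_0)=0$ for large $n$.

We claim that some $\rho_m$ is at most $\frac12$ on a neighbourhood of $D_0$ in $B$. Otherwise there are $D_m\in B\setminus\{D_0\}$, for large $m$, with $D_m\to D_0$ and $\rho_m(D_m)>\frac12$. Let $Z$ be the set of these operators. Its closure in $\SF(H)$ is $Z\cup\{D_0\}$. For large $n$ the neighbourhood $\{\rho_n<\frac12\}$ of $D_0$ in $\SF_n(H)$ contains no $D_m$ with $m\ge n$. Hence $Z\cap\SF_n(H)$ is closed in $\SF_n(H)$ for all large $n$. So $Z$ is closed in $\SF(H)$, a contradiction.

Take $m$ as in the claim and $\delta$ with $\psi_m=1$ on $[-\delta,\delta]$. Put $Q=(1-K)\psi_m(D)$. If $f$ vanishes for $|x|\ge\delta$, then $(1-Q)f(D)=Kf(D)$. Thus
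$$f(D)=\sum_{\nu\ge0}Q^\nu Kf(D)$$
uniformly near $D_0$. Each term is a compact family by Lemma \ref{strong} and \eqref{ideal}.
\end{proof}

Let $\Cy(H)$ be the space of \emph{cycles}, that is, of selfadjoint operators $F$ with $\|F\|\le1$ and $1-F^2$ compact. It carries the weakest topology making $F$ strongly continuous and $1-F^2$ norm continuous. (In \cite{j}\cite{w} it is called $KC_{sa}(H)$.) For a grading $\gamma$ let $\Cy^\gamma(H)$ be the subspace defined by $\gamma F\gamma=-F$.

For $f\in C[-1,1]$ polynomial approximation shows that $f(F)$ is strongly continuous on $\Cy(H)$. If $f(\pm1)=0$, then the polynomials can be chosen divisible by $1-x^2$, so that
\begin{equation}\label{cyc}
F\mapsto f(F) \text{ is a compact family on } \Cy(H) \text{ if } f(\pm1)=0\ .
\end{equation}
In particular the inclusion $\Cy(H)\to\SF(H)$ is continuous.

\begin{lem}\label{reduce}
The inclusion induces bijections $[B,\Cy(H)]\to[B,\SF(H)]$ and $[B,\Cy^\gamma(H)]\to[B,\SF^\gamma(H)]$. Their inverses are given by $[D]\mapsto[\chi_\delta(D)]$, where $\delta$ is admissible for $D$ and
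$$\chi_\delta(x)=\max(-1,\min(1,x/\delta))\ .$$
\end{lem}

\begin{proof}
By Lemma \ref{strong} and admissibility, $\chi_\delta(D):B\to\Cy(H)$ is continuous. Its class is independent of $\delta$, since $\chi_\delta$ is continuous in $\delta$ for the supremum norm. By Lemma \ref{adm} for $[0,1]\times B$ it depends only on the class of $D$. If $D$ is a continuous map to $\Cy(H)$, then $\delta=1$ is admissible by \eqref{cyc}, and $\chi_1(D)=D$.

It remains to join $D$ to $\chi_\delta(D)$ in $\SF(H)$. Put $f_t(x)=(1-t)x+t\chi_\delta(x)$. The resolvents of $f_t(D)$ are strongly continuous on $[0,1]\times B$ by Lemma \ref{strong}. For $n\ge1/\delta$ the functions $\phi_n\circ f_t$ vanish for $|x|\ge\delta$ and are continuous in $t$ for the supremum norm. Hence $f_t(D)$ is a homotopy in $\SF_n(H)$.

Since $\chi_\delta$ and $f_t$ are odd, they preserve the condition $\gamma D\gamma=-D$.
\end{proof}

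\section{A homotopy inverse of the exponential map}

Let $\U(H)$ be the space of unitaries $u$ with $u-1$ compact, in the norm topology. For a grading $\gamma$ let $\U^\gamma(H)$ be the subspace defined by $\gamma u\gamma=u^*$. The function
$$E:[-1,1]\to S^1\ ,\qquad E(a)=-e^{\pi ia}\ ,$$
is the quotient map identifying the endpoints. It satisfies $E(\pm1)=1$ and $E(-a)=\overline{E(a)}$. By \eqref{cyc} it defines a continuous map $E:\Cy(H)\to\U(H)$, which takes $\Cy^\gamma(H)$ to $\U^\gamma(H)$.

We first show that trivial summands can be removed.

\begin{lem}\label{absorb}
Let $J$ be a selfadjoint unitary on a Hilbert space $H'$. There is a unitary $V:H\oplus H'\to H$ such that the maps
$$F\mapsto V(F\oplus J)V^*\ ,\qquad u\mapsto V(u\oplus1)V^*$$
are homotopic to the identity of $\Cy(H)$ and of $\U(H)$, respectively. If $H$ and $H'$ are graded and $J$ anticommutes with the grading, then the same holds for $\Cy^\gamma(H)$ and $\U^\gamma(H)$, with $V$ preserving the gradings.
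\end{lem}

\begin{proof}
Identify both $H$ and $H'$ with $L^2([0,1],\C^2)$, so that the gradings, if present, become $\mathrm{diag}(1,-1)$. For $0<t\le\frac12$ rescaling of intervals gives isometries $S_t:H\to H$ and $T_t:H'\to H$ onto the functions supported in $[t,1]$ and in $[0,t]$, respectively. They preserve the gradings. Put $S_0=1$ and $T_0=0$. Then $S_t$, $S_t^*$ and $T_tJT_t^*$ are strongly continuous on $[0,\frac12]$; for the last family at $t=0$ note that $\|T_t^*v\|^2=\int_0^t|v|^2$. Take $V=(S_{1/2},T_{1/2})$ and the homotopies
$$F_t=S_tFS_t^*+T_tJT_t^*\ ,\qquad u_t=1+S_t(u-1)S_t^*\ .$$
They are continuous by \eqref{ideal}, since $1-F_t^2=S_t(1-F^2)S_t^*$.
\end{proof}

Next we construct the logarithm. Let $L=L^2[-\frac12,\frac12]$, let $X$ be multiplication by the variable $x$, and put $\xi_s(x)=e^{\pi isx}$. The unitaries $g_a=e^{\pi iaX}$ are norm continuous in $a$, and $g_a\xi_s=\xi_{s+a}$. The vectors $\xi_{2k}$, $k\in\Z$, form an orthonormal basis of $L$. Let $p$ be the projection onto $\C\xi_0$, and define $j$ by $j\xi_{2k}=\sign(k)\xi_{2k}$, where $\sign(0)=0$. For $a\in[-1,1]$ and $t\in[0,1]$ set
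\begin{align}
\ell(E(a))&=g_a\,(ap+j)\,g_a^*\ ,\label{ell}\\
\mu_t(E(a))&=g_{ta}\,E(ap+j)\,g_{ta}^*=1+(E(a)-1)\,g_{ta}\,p\,g_{ta}^*\ .\label{mu}
\end{align}
The point is that \emph{the right hand sides take the same value at $a=1$ and at $a=-1$.} In \eqref{ell} this value is the operator $\xi_m\mapsto\sign(m)\xi_m$, $m$ odd, and in \eqref{mu} it is $1$. Therefore $\ell$ is a selfadjoint contraction in the $C^*$-algebra $C(S^1,B(L))$, and $\mu_t$ is a continuous path of unitaries in this algebra with $\mu_1=E(\ell)$. The functions $\mu_t-1$ and $1-\ell^2$ have values of rank at most one and vanish at $1\in S^1$, because $1-(ap+j)^2=(1-a^2)p$.

We substitute operators into such functions as follows. If $N\in B(H)$ is normal with spectrum in a compact set $Y\subset\C$, then its functional calculus, tensored with the identity, is a unital $*$-homomorphism
$$C(Y,B(L))=C(Y)\otimes B(L)\to B(H\otimes L)\ ,\qquad h\mapsto h(N)\ .$$
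It sends $f\otimes T$ to $f(N)\otimes T$. For $h\in C(S^1,B(L))$, $u\in\U(H)$ and $F\in\Cy(H)$, approximation by sums of elementary tensors shows:
\begin{itemize}
\item $h(u)$ is norm continuous in $(h,u)$.
\item $h(u)$ is compact if $h$ has compact values and $h(1)=0$.
\item $h(E(F))=(h\circ E)(F)$.
\end{itemize}
So $u\mapsto\ell(u)$ is a continuous map $\U(H)\to\Cy(H\otimes L)$, and $(t,u)\mapsto\mu_t(u)$ is a continuous map $[0,1]\times\U(H)\to\U(H\otimes L)$.

Although we do not need this, $\ell(u)$ is $\chi_1$ of the operator $\frac1{\pi i}\frac d{dx}$ on $L^2([-\frac12,\frac12],H)$ with the boundary condition $f(\frac12)=-uf(-\frac12)$.

\begin{prop}\label{main}
The maps $E:\Cy(H)\to\U(H)$ and $E:\Cy^\gamma(H)\to\U^\gamma(H)$ are homotopy equivalences.
\end{prop}

\begin{proof}
Identify $H$ with $H\otimes\xi_0$ and write $H\otimes L=H\oplus H'$. The operator $1\otimes j$ restricts to a selfadjoint unitary $J$ on $H'$. With $V$ from Lemma \ref{absorb}, we show that $u\mapsto V\ell(u)V^*$ is a homotopy inverse of $E$. By that lemma it suffices to deform $E(\ell(u))$ to $u\oplus1$ and $\ell(E(F))$ to $F\oplus J$.

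The first homotopy is $\mu_t(u)$, since $\mu_1(u)=E(\ell(u))$ and $\mu_0(u)=u\oplus1$.

For the second put $G_t=\exp(\pi it\,F\otimes X)$. Substituting $F$ for $a$ in \eqref{ell} gives
$$\ell(E(F))=G_1(F\oplus J)G_1^*\ .$$
By the exponential series the unitaries $G_t$ and $G_t^*$ are strongly continuous in $(t,F)$. Furthermore
$$1-\bigl(G_t(F\oplus J)G_t^*\bigr)^2=G_t\bigl((1-F^2)\oplus0\bigr)G_t^*$$
is a compact family by \eqref{ideal}. So $G_t(F\oplus J)G_t^*$ is the required homotopy in $\Cy(H\otimes L)$.

In the graded case we check that the same formulas respect the symmetry. Let $(r\xi)(x)=\xi(-x)$ and grade $H\otimes L$ by $\Gamma=\gamma\otimes r$. The reflection $r$ fixes $\xi_0$ and anticommutes with $j$ and $X$. Hence $\Gamma$ restricts to $\gamma$ on $H$ and to a grading of $H'$ anticommuting with $J$. For $F\in\Cy^\gamma(H)$ it commutes with $F\otimes X$, and so with $G_t$. For $u\in\U^\gamma(H)$ we have
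$$\Gamma h(u)\Gamma=\tilde h(u)\ ,\qquad\text{where }\ \tilde h(z)=r\,h(\bar z)\,r\ ,$$
as one sees on elementary tensors. Since $rg_ar=g_{-a}$, equations \eqref{ell} and \eqref{mu} give $\tilde\ell=-\ell$ and $\tilde\mu_t=\mu_t^*$. Thus $\ell(u)\in\Cy^\Gamma(H\otimes L)$ and $\mu_t(u)\in\U^\Gamma(H\otimes L)$.
\end{proof}

From $K$-theory we need only its elementary description by matrices \cite[\S\S 1.4, 2.1, 2.4]{a}:
$$K^1(B)=\varinjlim\,[B,U(n)]\ ,\qquad K^0(B)=\varinjlim\,[B,\Gr(\C^n\oplus\C^n)]\ .$$
Here $\Gr$ is the Grassmannian of subspaces of all dimensions, and a subbundle $W$ of $B\times(\C^n\oplus\C^n)$ represents $[W]-n$. The connecting maps are $u\mapsto u\oplus1$ and, for $K^0$, adjoining the new basis vector of the second summand. In both groups addition is given by direct sums.

\begin{lem}\label{finite}
There are natural bijections $[B,\U(H)]\cong K^1(B)$ and $[B,\U^\gamma(H)]\cong K^0(B)$.
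\end{lem}

\begin{proof}
Write $H=\ell^2$ and $H_n=\C^n$. In the graded case write instead $H=\ell^2\oplus\ell^2$, $\gamma=\mathrm{diag}(1,-1)$ and $H_n=\C^n\oplus\C^n$. Let $P_n$ be the projection onto $H_n$, and embed $U(H_n)$ in $\U(H)$ by extending with the identity.

If $u:B\to\U(H)$ is continuous, then $u_n=1+P_n(u-1)P_n$ converges uniformly to $u$. For large $n$ the operators $w_t=(1-t)u+tu_n$ are therefore invertible, and $w_t|w_t|^{-1}$ deforms $u$ to a map into $U(H_n)$. This homotopy is constant wherever $u$ already lies in $U(H_n)$. Applying it over $B$ and over $[0,1]\times B$ we get $[B,\U(H)]=\varinjlim\,[B,U(H_n)]$.

The condition $\gamma u\gamma=u^*$ says that $\gamma u$ is selfadjoint. In that case $\gamma w_t$ and its unitary part $\gamma w_t|w_t|^{-1}$ are selfadjoint as well, so the argument applies to $\U^\gamma(H)$. Finally, $u\mapsto\ker(\gamma u+1)\cap H_n$ identifies $U(H_n)\cap\U^\gamma(H)$ with $\Gr(H_n)$, compatibly with the connecting maps.
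\end{proof}

The sum of two classes in $[B,\SF(H)]$ or in $[B,\F(H)]$ is defined by taking the direct sum and conjugating with a unitary $H\oplus H\to H$. The choice is irrelevant since any two such unitaries are joined by a norm continuous path.

\begin{theorem}[Wahl]
For compact spaces $B$ the assignment $[D]\mapsto[-e^{\pi i\chi_\delta(D)}]$, with $\delta$ admissible for $D$, induces natural isomorphisms of abelian groups
\begin{enumerate}
\item $[B,\SF(H)]\cong K^1(B)$,
\item $[B,\F(H)]\cong K^0(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{reduce}, Prop.~\ref{main} and Lemma \ref{finite} give bijections
$$[B,\SF(H)]\cong[B,\Cy(H)]\cong[B,\U(H)]\cong K^1(B)\ ,$$
$$[B,\F(H)]\cong[B,\Cy^\gamma(H\oplus H)]\cong[B,\U^\gamma(H\oplus H)]\cong K^0(B)\ .$$
They are natural because each is induced, in one direction, by maps that do not depend on $B$. The functions $\chi_\delta$ and $E$ commute with direct sums and with unitary conjugation. If the unitary $H\oplus H\to H$ is chosen to interleave the two bases, then the sum of two matrix valued representatives is their block sum, up to a permutation of coordinates. Hence the bijections are additive.
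\end{proof}

The proof also gives the extension to Hilbert $C^*$-modules noted in \cite{w}. Let $\A$ be a unital $C^*$-algebra and replace $H$ by the standard module $H_\A=H\otimes\A$. Bounded operators are then taken to be adjointable, unbounded ones to be regular, and compactness is meant in the module sense. Apart from \eqref{ideal}, which has the same proof, we have used only continuous functional calculus, exterior tensor products, the standard basis, and the fixed operators $S_t$, $T_t$, $P_n$, which are now tensored with $1_\A$. Lemma \ref{finite} ends with unitaries in $M_n(C(B,\A))$ and projections in $M_{2n}(C(B,\A))$. Thus
$$[B,\SF(H_\A)]\cong K_1(C(B,\A))\ ,\qquad[B,\F(H_\A)]\cong K_0(C(B,\A))\ .$$

\end{document}
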